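\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\cR}{\hat{\mathfrak{R}}}
\newcommand{\Kh}{\hat K}
\newcommand{\KH}{\mathbf{K}}
\newcommand{\Dm}{D^{-}}
\newcommand{\Ddf}{D^\triangledown}
\newcommand{\lau}{(\!(q)\!)}

\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\rad}{rad}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{Completed Grothendieck Groups via the Euler Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Achar and Stroppel showed that, for a mixed abelian category with a Tate twist, infinite projective resolutions and left-derived functors can be decategorified in a completion of the Grothendieck group. We give a short proof of their theorem using two explicit maps, the Euler characteristic and the Cartan operator. It yields a formula for the homomorphism induced by a derived functor. We also show that their topological Grothendieck group equals the ordinary one.
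\end{abstract}

\maketitle

\section{Introduction}
\label{sect:intro}

Let $\cA$ be an abelian category of finite length with enough projectives. If an object has a finite projective resolution, the alternating sum of its terms is the class of that object in $K(\cA)$. When such resolutions always exist, left-derived functors induce maps of Grothendieck groups. In general the sums are infinite, and passing to $\Dm(\cA)$ does not help, since its Grothendieck group vanishes~\cite{Mi}.

Achar and Stroppel~\cite{AS} overcame this difficulty for mixed categories with a Tate twist. Here $K(\cA)$ is a module over $\fR=\Z[q,q^{-1}]$, and its $(q)$-adic completion $\Kh(\cA)$ is a module over $\cR=\Z\lau$. They introduced a subcategory $\Ddf(\cA)\subset\Dm(\cA)$ and a quotient $\KH(\Ddf(\cA))$ of its Grothendieck group, and proved the following. (The terminology is recalled in Section~\ref{sect:notation}.)

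\begin{thm}[{\cite[Theorem~1.1]{AS}}]\label{thm:main}
Suppose that $\cA$ is a mixed abelian category of finite length, with a Tate twist and enough projectives.
\begin{enumerate}
\item\label{it:isom} As a topological $\fR$-module, $\KH(\Ddf(\cA))$ is complete. The natural map from $K(\cA)$ to it is injective, and extends to a topological isomorphism
\[
\Kh(\cA)\overset{\sim}{\to}\KH(\Ddf(\cA)).
\]
\item\label{it:series} Each $X\in\Ddf(\cA)$ has a projective resolution $P^\bullet$ whose weights are asymptotically decreasing, and
\[
[X]=\sum_{i\in\Z}(-1)^i[H^i(X)]=\sum_{i\in\Z}(-1)^i[P^i],
\]
both series being convergent in $\Kh(\cA)$.
\item\label{it:basis} Each of the sets $\Irr(\cA_0)$ and $\Proj(\cA)_0$ is a basis of a dense free $\cR$-submodule of $\Kh(\cA)$, and of $\Kh(\cA)$ itself if the set is finite.
\item\label{it:functor} Suppose that $\cB$ is also mixed of finite length with a Tate twist, and that $F:\cA\to\cB$ is right exact, commutes with the twists, and has finite weight amplitude. Then $\cL F$ induces a continuous $\cR$-linear map $[\cL F]:\Kh(\cA)\to\Kh(\cB)$.
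\end{enumerate}
\end{thm}

Our proof views $\Kh(\cA)$ as a module of Laurent series and does all its computations there. The Euler characteristic $\chi(X)=\sum(-1)^i[H^i(X)]$ maps $K(\Ddf(\cA))$ onto $\Kh(\cA)$, and a single identity shows that its kernel is the subgroup that defines $\KH$. This gives part~\eqref{it:isom}. Part~\eqref{it:series} comes from an inequality between consecutive terms of a minimal resolution. Finally, let $P_L$ be the projective cover of a simple object $L$. The Cartan operator $c:[L]\mapsto[P_L]$ is inverted by a geometric series. This gives part~\eqref{it:basis}, and part~\eqref{it:functor} in the explicit form
\begin{equation}\label{eqn:formula}
[\cL F]=c_F\circ c^{-1},\qquad\text{where } c_F[L]=[FP_L].
\end{equation}

The proof in~\cite{AS} builds exact sequences of Grothendieck groups of weight-truncated categories, with auxiliary module structures, and then verifies separatedness and completeness. It assembles a resolution of $X$ from resolutions of the $H^i(X)$, controlled by the vanishing of higher Ext groups. It also uses results on completions of free modules, and checks separately that $[\cL F]$ descends to $\KH$. None of these steps is needed here. The later work of Naisse--Vaz~\cite{NV} and Naisse~\cite{Na} treats objects of infinite length and multigradings, by means of infinite composition series and Milnor limits.

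The tools we use are not new. From~\cite{AS} we keep the realization of a series by a complex with zero differential, and the unitriangularity of projectives with respect to simples. Euler characteristics with values in power series are familiar in categorification~\cite{CK,FSS}, and Gallup~\cite{Ga} uses $K$-series to compute Grothendieck groups of certain graded rings. Minimal resolutions and the inversion of graded Cartan matrices are classical; see~\cite{Sm,Wi}.

Section~\ref{sect:notation} fixes notation, and Sections~\ref{sect:groth} and~\ref{sect:projres} prove Theorem~\ref{thm:main}. Section~\ref{sect:example}, which is not needed for that proof, contains an example and shows that in fact $\KH(\Ddf(\cA))=K(\Ddf(\cA))$. Statement numbers in~\cite{AS} refer to the arXiv version.

\section{Notation and Definitions}
\label{sect:notation}

\subsection{Mixed categories and weights}

Abelian categories are skeletally small and of finite length. Thus $K(\cA)$ is free abelian on the set $\Irr(\cA)$ of isomorphism classes of simple objects. A \emph{mixed} category comes with a function $\wt:\Irr(\cA)\to\Z$ such that $\Ext^1(L,L')=0$ whenever $\wt L\le\wt L'$. A \emph{Tate twist} is an automorphism $M\mapsto M(1)$ that lowers the weight of each simple object by one. Until Section~\ref{sect:projres}, $\cA$ is any mixed category with a Tate twist; it need not have enough projectives.

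The \emph{degree} $\deg M$ is the largest weight of a composition factor of $M$, with $\deg0=-\infty$. We write $\cA_0$ for the category of objects whose composition factors all have weight $0$, and $\Proj(\cA)_0$ for the set of isomorphism classes of indecomposable projectives of degree $0$. An additive functor $F$ has \emph{finite weight amplitude} if there is an integer $a$ with $\deg FM\le\deg M+a$ for all $M$.

By~\cite[Lemma~4.1.2]{BGS}, each object $M$ has a unique finite increasing filtration $W_\bullet M$ with $W_nM/W_{n-1}M$ semisimple of weight $n$, and morphisms are strictly compatible with it. So the functors $W_n$ and $\beta_{\ge n}:M\mapsto M/W_{n-1}M$ are exact. If $\deg M=n$, then $M/W_{n-1}M$ is semisimple, so $\rad M\subset W_{n-1}M$. Hence
\begin{equation}\label{eqn:rad}
\deg(\rad M)\le\deg M-1,\qquad\text{and so}\qquad\deg M=\deg(M/\rad M).
\end{equation}

\subsection{Laurent series}

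Put $q[M]=[M(1)]$ and $V=K(\cA_0)$. Each simple object is a twist of a unique simple object of weight $0$, so $K(\cA)=V[q,q^{-1}]$, with $q^kV$ spanned by the simple objects of weight $-k$. The $(q)$-adic completion is therefore
\[
\Kh(\cA)=V\lau=\Bigl\{\sum_{k\ge k_0}q^kv_k\Bigm| k_0\in\Z,\ v_k\in V\Bigr\}.
\]
This is a complete Hausdorff topological $\cR$-module, with basic neighborhoods of zero $\Kh(\cA)_{\le n}=q^{-n}V[[q]]$. For $v\in\Kh(\cA)$, let $\deg v$ be the largest weight occurring in $v$, and let $v_{\ge m}\in K(\cA)$ be the sum of its terms of weight at least $m$. A series whose terms have degrees tending to $-\infty$ converges and may be rearranged freely, since each coefficient is a finite sum.

A complex $C^\bullet$ has \emph{asymptotically decreasing weights} if $\deg C^i\to-\infty$ as $|i|\to\infty$. In that case
\begin{equation}\label{eqn:euler}
\sum_i(-1)^i[C^i]=\sum_i(-1)^i[H^i(C^\bullet)]\qquad\text{in }\Kh(\cA).
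\end{equation}
Indeed, if $B^i\subset C^i$ is the image of the differential, then $[C^i]=[B^i]+[H^i(C^\bullet)]+[B^{i+1}]$. All the alternating sums converge, and the terms $[B^i]$ cancel.

\subsection{The topological Grothendieck group}

The full subcategory $\Ddf(\cA)$ of $\Dm(\cA)$ consists of the $X$ with $\deg H^i(X)\to-\infty$ as $i\to-\infty$. It is triangulated, and stable under the twist and the functors $\beta_{\ge m}$. Following~\cite{AS}, put
\[
I=\bigcap_{m\in\Z}\ker\bigl([\beta_{\ge m}]:K(\Ddf(\cA))\to K(\Ddf(\cA))\bigr),
\qquad
\KH(\Ddf(\cA))=K(\Ddf(\cA))/I.
\]
Let $\Ddf_{\le n}(\cA)$ consist of the $X\in\Ddf(\cA)$ with $\deg H^i(X)\le n$ for all $i$, and let $U_n\subset\KH(\Ddf(\cA))$ be the subgroup generated by their classes. The $U_n$ are the basic neighborhoods of zero in $\KH(\Ddf(\cA))$. We write $\iota:K(\cA)\to K(\Ddf(\cA))$ for the natural map.

\section{The Grothendieck Group of $\Ddf(\cA)$}
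\label{sect:groth}

For $X\in\Ddf(\cA)$, define
\[
\chi(X)=\sum_i(-1)^i[H^i(X)]\in\Kh(\cA).
\]
Applying~\eqref{eqn:euler} to the long exact cohomology sequence shows that $\chi$ is additive on distinguished triangles. It thus defines an $\fR$-linear map $\chi:K(\Ddf(\cA))\to\Kh(\cA)$. The composite $\chi\iota$ is the inclusion $K(\cA)\subset\Kh(\cA)$, so $\iota$ is injective.

\begin{proof}[Proof of Theorem~\ref{thm:main}\eqref{it:isom}]
For $X\in\Ddf(\cA)$, only finitely many of the objects $H^i(\beta_{\ge m}X)=\beta_{\ge m}H^i(X)$ are nonzero. The class of a complex with bounded cohomology is the alternating sum of its cohomology objects. By linearity,
\[
[\beta_{\ge m}]f=\iota\bigl(\chi(f)_{\ge m}\bigr)\qquad\text{for all }f\in K(\Ddf(\cA)).
\]
Since $\iota$ is injective, this says that $I=\ker\chi$.

Clearly $\chi$ maps $\Ddf_{\le n}(\cA)$ into $\Kh(\cA)_{\le n}$. Conversely, any element of $\Kh(\cA)_{\le n}$ can be written as $\sum_{k\ge-n}q^k([M_k]-[N_k])$ with $M_k,N_k\in\cA_0$. It is then the Euler characteristic of the complex with zero differential
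\[
\bigoplus_{k\ge-n}\bigl(M_k(k)[2k]\oplus N_k(k)[2k+1]\bigr)\in\Ddf_{\le n}(\cA).
\]
Hence $\chi$ induces an $\fR$-linear bijection $\KH(\Ddf(\cA))\to\Kh(\cA)$ carrying $U_n$ onto $\Kh(\cA)_{\le n}$ for every $n$. This is an isomorphism of topological modules, so its source is complete. Its inverse extends the natural map from $K(\cA)$, because $\chi\iota$ is the inclusion.
\end{proof}

From now on we identify $\KH(\Ddf(\cA))$ with $\Kh(\cA)$, so that the class of $X$ is $\chi(X)$.

\section{Projective Resolutions and Derived Functors}
\label{sect:projres}

Now let $\cA$ have enough projectives. We use the standard consequences of Fitting's lemma (see, e.g., \cite{Kr}). Each object $M$ has a projective cover, unique up to isomorphism; this is an epimorphism from a projective $P$ onto $M$ with kernel in $\rad P$. The covers $P_L$ of the simple objects are the indecomposable projectives, and every projective is a finite sum of them. By~\eqref{eqn:rad}, $\deg P_L=\wt L$, so $\Proj(\cA)_0=\{P_L\mid L\in\Irr(\cA_0)\}$.

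\begin{proof}[Proof of Theorem~\ref{thm:main}\eqref{it:series}]
We first recall how to construct a minimal resolution. Represent $X$ by a bounded-above complex. Given $i$, take a projective cover $P^i\to X^i/d(X^{i-1})$ and lift it to $P^i\to X^i$. Replace $X^{i-1}\to X^i$ by the projection
\[
X^{i-1}\times_{X^i}P^i\to P^i,
\]
which has the same kernel and cokernel, and has image in $\rad P^i$. With incoming differential $(d,0)$ and outgoing differential $P^i\to X^i\to X^{i+1}$, the new complex maps quasi-isomorphically to the old one. Do this for each $i$ in decreasing order, starting at the top. Each term changes at most twice, so we obtain a projective resolution $P^\bullet\to X$ whose boundaries satisfy $B^i\subset\rad P^i$.

The object $P^i$ has a filtration with subquotients $B^i$, $H^i(X)$ and $B^{i+1}$. By~\eqref{eqn:rad}, $\deg B^i\le\deg P^i-1$ and $\deg B^{i+1}\le\deg P^{i+1}-1$. Therefore
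\[
\deg P^i\le\max\bigl(\deg H^i(X),\ \deg P^{i+1}-1\bigr).
\]
Given $m$, choose $j$ with $\deg H^i(X)\le m$ for all $i<j$. By induction, $\deg P^{j-k}\le\max(m,\deg P^j-k)$ for $k\ge0$, and this bound equals $m$ for large $k$. So $P^\bullet$ has asymptotically decreasing weights. The first asserted equality is the definition of $\chi$, and the second is~\eqref{eqn:euler}.
\end{proof}

\begin{lem}\label{lem:cartan}
For $F$ as in Theorem~\ref{thm:main}\eqref{it:functor}, there is a continuous $\cR$-linear map $c_F:\Kh(\cA)\to\Kh(\cB)$ with $c_F[L]=[FP_L]$ for every simple $L$. The map $c=c_{\mathrm{id}}$ has a continuous inverse.
\end{lem}
\begin{proof}
Choose $a$ with $\deg FM\le\deg M+a$ for all $M$. Then $[L]\mapsto[FP_L]$, for $L$ of weight $0$, defines an additive map $\phi:V\to\Kh(\cB)_{\le a}$. Put $c_F(\sum q^kv_k)=\sum q^k\phi(v_k)$. This map is $\cR$-linear, and it is continuous because it raises degrees by at most $a$. The formula for $c_F[L]$ holds in every weight because $FP_{L(k)}\cong(FP_L)(k)$.

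We have $(1-c)[L]=-[\rad P_L]$, so by~\eqref{eqn:rad} the operator $1-c$ lowers degrees by at least one. Hence $\sum_{k\ge0}(1-c)^k$ converges to an inverse of $c$. This inverse does not raise degrees, so it is continuous.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\eqref{it:basis}]
The set $\Irr(\cA_0)$ is a $\Z$-basis of $V$. Comparing coefficients shows that it is $\cR$-linearly independent in $V\lau$. Its span contains the dense subgroup $V[q,q^{-1}]$, and is all of $V\lau$ if the set is finite. The $\cR$-linear homeomorphism $c$ transfers these statements to $\Proj(\cA)_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\eqref{it:functor}]
We have $c_Fc^{-1}[P]=[FP]$ for $P=P_L$, hence for every projective $P$. Let $X\in\Ddf(\cA)$, and take $P^\bullet$ as in part~\eqref{it:series}. Since $F$ has finite weight amplitude, $\cL F(X)=F(P^\bullet)$ also has asymptotically decreasing weights, and so lies in $\Ddf(\cB)$. By~\eqref{eqn:euler} and continuity,
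\[
\chi(\cL F(X))=\sum_i(-1)^i[FP^i]=c_Fc^{-1}\sum_i(-1)^i[P^i]=c_Fc^{-1}\chi(X).
\]
Section~\ref{sect:groth} applies to both $\cA$ and $\cB$. So this identity shows that $[\cL F]$ descends to the topological Grothendieck groups, where it is the continuous $\cR$-linear map $c_Fc^{-1}$.
\end{proof}

\section{Examples and Applications}
\label{sect:example}

\subsection{Connected graded algebras}

Let $A=\bigoplus_{i\ge0}A_i$ be a finite-dimensional algebra over a field $\Bbbk$, with $A_0=\Bbbk$. Let $\cA$ and $\cB$ be the categories of finite-dimensional graded modules over $A$ and $\Bbbk$, where a simple module in internal degree $i$ has weight $-i$. The graded dimension $\dim_q$ identifies both $\Kh(\cA)$ and $\Kh(\cB)$ with $\cR$, and $c$ becomes multiplication by $\dim_qA$. For $F=\Bbbk\otimes_A-$ we have $c_F=1$. So~\eqref{eqn:formula} specializes to the classical identity
\[
\sum_{i\ge0}(-1)^i\dim_q\Tor_i^A(\Bbbk,M)=\frac{\dim_qM}{\dim_qA}.
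\]

\subsection{The ordinary Grothendieck group}

It is stated without proof in~\cite[Remark~3.4]{AS} that $K(\Ddf(\cA))$ is not Hausdorff. A variant of the Eilenberg swindle (compare~\cite{Mi}) shows that it is. This does not affect the validity of Theorem~\ref{thm:main}, but it allows $\KH$ to be replaced there by $K$.

\begin{prop}
For any mixed category $\cA$ with a Tate twist, $I=0$. Thus $\chi:K(\Ddf(\cA))\to\Kh(\cA)$ is an isomorphism.
\end{prop}
\begin{proof}
Since $-[X]=[X[1]]$, every element of $K(\Ddf(\cA))$ is the class of a bounded-above complex $X$. Suppose that $\chi(X)=0$. For large $n$ the inclusion $W_nX\subset X$ is a quasi-isomorphism, so we may assume that $X=W_nX$. Put
\[
T=\bigoplus_{m\le n}W_mX,\qquad T'=\bigoplus_{m\le n}W_{m-1}X\subset T,\qquad S=T/T'.
\]
These sums are finite in each cohomological degree. Moreover $H^i(T)=\bigoplus_{m\le n}W_mH^i(X)$ has the same degree as $H^i(X)$, so $T\in\Ddf(\cA)$. The same holds for $T'$, and hence for $S$. As $T\cong X\oplus T'$, we get $[X]=[T]-[T']=[S]$.

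The terms of $S$ are semisimple, so $S$ is quasi-isomorphic to its cohomology with zero differential. Each simple object occurs there finitely often. Since $\chi(S)=0$, it occurs equally often in even and in odd cohomological degrees. Pairing off these occurrences gives
\[
S\cong\bigoplus_j\bigl(L_j[a_j]\oplus L_j[b_j]\bigr),\qquad L_j\text{ simple},\quad b_j-a_j\text{ positive and odd}.
\]
For each $N\in\Z$, only finitely many $j$ have $a_j\le N$ or $\wt L_j\ge N$. Hence
\[
Y=\bigoplus_j\bigoplus_{a_j\le k\le b_j}L_j[k]
\qquad\text{and}\qquad
Y'=\bigoplus_j\bigoplus_{a_j<k<b_j}L_j[k]
\]
are objects of $\Ddf(\cA)$. Each inner sum consists of an even number of consecutive shifts. So each of $Y$ and $Y'$ has the form $Z\oplus Z[1]$ with $Z\in\Ddf(\cA)$, and has class zero. Since $Y\cong S\oplus Y'$, we conclude that $[X]=[S]=0$.
\end{proof}

\end{document}
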